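\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\sg}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bM}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}
\title[Economical Integers]{On the Number of Economical Integers and the Shape of Their Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a base $B \geq 2$ and put $c := \frac{B-1}{B\log B}$. An integer $n$ is called \emph{economical} if its prime factorization takes no more digits to write than $n$ does. We give an asymptotic formula for the number of economical $n \leq x$. It shows that this number is
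\begin{equation*}
\frac{x}{(\log x)^{1-c}}\exp\left(\left(\frac{c^2}{2}+o(1)\right)(\log\log\log x)^2\right).
\end{equation*}
The same formula counts the equidigital and the frugal integers, and implies Benford's law for each of these classes. The main tool is a local limit theorem in a tilted version of the Kubilius model, in which high prime powers are common. As a second application, we show that $\omega(n)$ and $\log(n/\mathrm{rad}(n))$ satisfy a bivariate Erd\H{o}s-Kac theorem on the economical integers, with a non-zero correlation.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{On the Number of Economical Integers}
Fix an integer $B \geq 2$ and let $\ell(n)$ be the number of digits of $n$ in base $B$. Let $L$ be the additive function given by
\begin{equation*}
L(p) := \ell(p), \qquad L(p^a) := \ell(p) + \ell(a) \quad (a \geq 2).
\end{equation*}
Thus $L(n)$ counts the digits in the prime factorization of $n$, with exponents equal to $1$ left unwritten. Following Pinch \cite{Pin}, we call $n$ \emph{equidigital} if $L(n) = \ell(n)$, \emph{frugal} if $L(n) < \ell(n)$, and \emph{economical} in either case. In base $10$, for example, $14 = 2\cdot 7$ is equidigital, $125 = 5^3$ is frugal, and $30 = 2 \cdot 3 \cdot 5$ is not economical.

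The study of these integers goes back to a problem of Recam\'{a}n Santos \cite{San}. Pinch deduced from Dickson's conjecture that there are arbitrarily long strings of consecutive economical integers, and De Koninck and Luca \cite{DL1} proved this unconditionally. In \cite{DL2} the latter authors turned to the problem of counting the economical and the frugal integers up to $x$, and obtained upper and lower bounds. As far as we are aware, no asymptotic formula was known in any base. We shall give one in every base.

Put $\beta := \log B$, and for integers $r \geq 0$ let
\begin{equation*}
c_r := \frac{1}{\beta}\int_0^{\beta} t^re^{-t}dt, \qquad c := c_0 = \frac{B-1}{B\log B}.
\end{equation*}
For $j \in \mb{Z}$ set
\begin{equation*}
\mc{E}_j(x) := \{n \leq x : L(n) \leq \ell(n) + j\}, \qquad E_j(x) := |\mc{E}_j(x)|,
\end{equation*}
so that $E_0$ counts economical integers and $E_{-1}$ counts frugal ones. Our main term involves the Euler product
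\begin{equation}\label{ZDEF}
Z_x(\e) := \prod_{p \leq x}\left(1 + \sum_{a \geq 1} B^{-(1-\e)L(p^a)}p^{-a\e}\right), \qquad \mc{Z}(x) := \inf_{0 < \e \leq 1} Z_x(\e),
\end{equation}
and the function
\begin{equation*}
\Phi(t) := B^{1-t}\left(t + \frac{1}{B-1}\right) \qquad (0 \leq t \leq 1),
\end{equation*}
which satisfies $\Phi(0) = \Phi(1)$. Below, $\log_k$ is the $k$-fold iterated logarithm and $\gamma$ is Euler's constant.

\begin{thm}\label{COUNT}
Fix $B \geq 2$ and $j \in \mb{Z}$. \\
a) Let $t$ be the fractional part of $(\log x)/\beta$. As $x \ra \infty$,
\begin{equation}\label{ASYMP}
E_j(x) = \left(\frac{\beta e^{-\gamma c}}{\sqrt{2\pi}\,c_1\Gamma(c)} + o(1)\right)B^j\,\Phi(t)\,\frac{x\,\mc{Z}(x)\sqrt{\log_3 x}}{\log x\,\log_2 x}.
\end{equation}
b) We have
\begin{equation}\label{ZSIZE}
\log \mc{Z}(x) = c\log_2 x + \frac{c^2}{2}(\log_3 x)^2 + O(\log_3 x\log_4 x).
\end{equation}
\end{thm}

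\begin{cor}\label{CLASSES}
a) The numbers of economical, equidigital and frugal integers up to $x$ are asymptotically in the ratio $B : (B-1) : 1$. Each of them is
\begin{equation*}
\frac{x}{(\log x)^{1-c}}\exp\left(\frac{c^2}{2}(\log_3 x)^2 + O(\log_3 x \log_4 x)\right).
\end{equation*}
b) Let $1 \leq d < B$. Among the $k$-digit members of any one of these three classes, the proportion with leading digit $d$ tends to $\beta^{-1}\log(1+1/d)$ as $k \ra \infty$.
\end{cor}

The exponent $1-c$ equals $0.6091\ldots$ in base $10$ and $0.2786\ldots$ in base $2$. Every prime is equidigital and no prime is frugal, but both classes are eventually larger than the set of primes by a power of $\log x$.

\begin{rem}
The value of $c$ has a simple heuristic explanation. A prime factor $p$ wastes the fraction $\theta(p)/\beta$ of a digit, where $\theta(p) := \beta\ell(p) - \log p$. If the numbers $\theta(p)$ with $p|n$ add up to $H$, the waste can be recovered by a high prime power of size about $e^{H}$, and this lowers the density by about $e^{-H}$. Each prime therefore carries the weight $e^{-\theta(p)}$, whose logarithmic mean is $c$. The term $(\log_3 x)^2$ in \eqref{ZSIZE} accounts for the many ways of sharing the recovery among several prime powers.
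\end{rem}

\begin{rem}
We give no rate for the $o(1)$ in \eqref{ASYMP}, and we claim no uniformity in $j$ or $B$. The proof uses a central limit theorem in which the effective number of summands has order $\log_3 x$, so \eqref{ASYMP} should not be expected to match numerical data.
\end{rem}

\subsection{An Erd\H{o}s-Kac Theorem for Economical Integers}
Let $\omega(n)$ count the distinct primes dividing $n$, let $\mathrm{rad}(n)$ be their product, and put $\rho(n) := \log(n/\mathrm{rad}(n))$. For unrestricted $n \leq x$, Erd\H{o}s and Kac \cite{EK} showed that $\omega(n)$ is asymptotically normal with mean and variance $\log_2 x$, while $\rho(n)$ has bounded mean. Both functions behave differently on the economical integers. Define
\begin{equation*}
\tilde{\omega}(n) := \frac{\omega(n) - c_0\log_2 x}{\sqrt{\log_2 x}}, \qquad \tilde{\rho}(n) := \frac{\rho(n) - c_1\log_2 x}{\sqrt{\log_2 x}}.
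\end{equation*}

\begin{thm}\label{EKTHM}
Fix $B \geq 2$ and $j \in \mb{Z}$, and choose $n$ uniformly from $\mc{E}_j(x)$. As $x \ra \infty$, the vector $(\tilde{\omega}(n),\tilde{\rho}(n))$ converges in law to a centred Gaussian vector with covariance matrix
\begin{equation*}
\begin{pmatrix} c_0 & c_1 \\ c_1 & c_2 \end{pmatrix}.
\end{equation*}
\end{thm}

In particular, $n/\mathrm{rad}(n) = (\log n)^{c_1+o(1)}$ for almost all economical $n$. In base $10$ we have $c_1 = 0.2908\ldots$, and the limiting correlation coefficient is $0.78\ldots$.

\begin{rem}
The techniques that we combine are classical. In Section 2 we remove one prime factor, weighted by its logarithm, as in the work of Wirsing \cite{Wir}. In Section 3 we pass to independent prime exponents, following Kubilius \cite{Kub}, and change measure by Cram\'{e}r's method (see Chapter XVI of \cite{Fel}). This is the probabilistic form of the saddle point method that Hildebrand and Tenenbaum \cite{HT} applied to smooth numbers. In Section 4 we derive a local limit theorem from band-limited test functions, as in Stone \cite{Sto}.

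What is special to our problem is that the saddle point tends to $\e = 0$, where every factor of \eqref{ZDEF} diverges. As a result, the fluctuations that matter come from high powers of small primes, and they are much larger than $\sqrt{\log_2 x}$. For the large primes we then need only convergence in law, which is proved in Section 5.
\end{rem}

\subsection{Notation and Conventions}
The letter $p$ is reserved for primes, and $x$ is large. Implied constants may depend on $B$, on $j$, and on any parameter described as fixed. We write $\|u\|$ for the distance from $u$ to $\mb{Z}$, and we set
\begin{equation*}
\fL := \sqrt{\log_2 x}, \qquad y := \exp\left((\log_2 x)^2\right).
\end{equation*}
For real $v > 0$ let
\begin{equation*}
\ell(v) := \left\lfloor \frac{\log v}{\beta}\right\rfloor + 1, \qquad \theta(v) := \beta\ell(v) - \log v \in (0,\beta].
\end{equation*}
We work throughout with the additive function
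\begin{equation*}
h(n) := \beta L(n) - \log n.
\end{equation*}
It decomposes as
\begin{equation}\label{HDEC}
h = H + U - \rho, \qquad H(n) := \sum_{p|n}\theta(p), \qquad U(n) := \beta\sum_{\substack{p^a \| n \\ a \geq 2}}\ell(a).
\end{equation}
We use the Prime Number Theorem in the following form: for every $X > 0$ and every interval $I \subseteq (0,X]$,
\begin{equation}\label{PNT}
\sum_{p \in I}\log p = |I| + O\left(\frac{X}{\log^2(2+X)}\right).
\end{equation}

\section{A Reduction to Logarithmic Averages}
We begin with the distribution of $\theta$ on the primes.

\begin{lem}\label{PRIMES}
Fix an integer $r \geq 0$. For $X \geq 3$,
\begin{align}
\sum_{p \leq X}\theta(p)^re^{-\theta(p)}\frac{\log p}{p} &= c_r\log X + O(1), \label{MERT1}\\
\sum_{p \leq X}\frac{\theta(p)^re^{-\theta(p)}}{p} &= c_r\log_2 X + O(1). \label{MERT2}
\end{align}
\end{lem}
\begin{proof}
On $[B^{k-1},B^k)$ the function $\theta(v)^re^{-\theta(v)}/v = B^{-k}\theta(v)^r$ is monotone and $O(B^{-k})$, and its integral is $\beta c_r$. By \eqref{PNT} and partial summation, the primes in this interval contribute $\beta c_r + O(k^{-2})$ to \eqref{MERT1}. The last, incomplete interval contributes $O(1)$. Summing over $k$ gives \eqref{MERT1}, and \eqref{MERT2} follows by partial summation.
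\end{proof}

For $u \in \mb{R}$ define
\begin{equation*}
\Psi_x(u) := x^{-1}\,\mathrm{meas}\{0 < v \leq x : \theta(v) > u\}.
\end{equation*}
This function is non-increasing. It equals $1$ for $u \leq 0$ and vanishes for $u \geq \beta$. If $x = B^{k-1+t}$ with $k \in \mb{Z}$ and $0 \leq t < 1$, then
\begin{equation}\label{PSIINT}
\int_{\mb{R}}e^u\Psi_x(u)du = \frac{1}{x}\int_0^x B^{\ell(v)}\frac{dv}{v} = \frac{\beta}{x}\left(tB^k + \sum_{-\infty < i < k}B^i\right) = \beta\Phi(t).
\end{equation}
The next lemma replaces the condition defining $\mc{E}_j(x)$ by a weight that depends on $h$ alone.

\begin{lem}\label{REDUCE}
Let $F(n) := e^{i(\alpha_0 + \alpha_1\omega(n) + \alpha_2\rho(n))}$. Uniformly in $\alpha_0,\alpha_1,\alpha_2 \in \mb{R}$,
\begin{equation*}
\frac{\log x}{x}\sum_{n \in \mc{E}_j(x)}F(n) = e^{i\alpha_1}\sum_{m \leq x}\frac{F(m)}{m}\Psi_x(h(m) - \beta j) + O(1).
\end{equation*}
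\end{lem}
\begin{proof}
We have
\begin{equation*}
\sum_{n \leq x}\Big|\log x - \sum_{p\|n}\log p\Big| \leq \sum_{n \leq x}\log\frac{x}{n} + x\sum_p\sum_{a \geq 2}\frac{\log p^a}{p^a} \ll x.
\end{equation*}
Also $F(mp) = e^{i\alpha_1}F(m)$ when $p \nmid m$. Hence
\begin{equation}\label{WIRSING}
(\log x)\sum_{n \in \mc{E}_j(x)}F(n) = e^{i\alpha_1}\sum_{\substack{mp \in \mc{E}_j(x) \\ p \nmid m}}F(m)\log p + O(x).
\end{equation}
If $p \nmid m$ then $L(mp) = \ell(pB^{L(m)}) = \ell(mpe^{h(m)})$. So $L(mp) \leq \ell(mp) + j$ holds exactly when $mpe^{h(m)} < B^{\ell(mp)+j}$, that is, when
\begin{equation}\label{COND}
\theta(mp) > h(m) - \beta j.
\end{equation}
We rewrite the sum in \eqref{WIRSING} using \eqref{COND} and the condition $mp \leq x$. We may then drop the restriction $p \nmid m$, at a cost of at most $x\sum_p p^{-2}\log p \ll x$.

Fix $m$ and put $X := x/m$. The set of real $v \in (0,X]$ with $\theta(mv) > h(m) - \beta j$ has measure $X\Psi_x(h(m) - \beta j)$. It meets each range $[B^{k-1}/m,B^k/m)$ in an interval. Applying \eqref{PNT} to each of these intervals, we get
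\begin{equation*}
\sum_{\substack{p \leq X \\ \theta(mp) > h(m) - \beta j}}\log p - X\Psi_x(h(m) - \beta j) \ll \sum_{i \geq 0}\frac{XB^{-i}}{\log^2(2+XB^{-i})} \ll \frac{X}{\log^2(2X)}.
\end{equation*}
The lemma follows, since $\sum_{m \leq x}m^{-1}\log^{-2}(2x/m) \ll 1$.
\end{proof}

\section{A Tilted Kubilius Model}
Let $0 < \e \leq 1$ and $\kappa := 1-\e$. Since $B^{-\kappa L(m)}m^{-\e} = e^{-\kappa h(m)}/m$, we may define a random integer $\bM$, all of whose prime factors are at most $x$, by
\begin{equation}\label{MODEL}
\mb{P}(\bM = m) := \frac{e^{-\kappa h(m)}}{mZ_x(\e)}.
\end{equation}
Write $\bM = \prod_{p \leq x}p^{\ba_p}$. The exponents $\ba_p$ are independent. To describe their laws, put
\begin{equation*}
g_p := \frac{e^{-\kappa\theta(p)}}{p}, \qquad s_a := (a-1)\e, \qquad S_r(p) := \sum_{a \geq 2}B^{-\kappa\ell(a)}(s_a\log p)^rp^{-s_a}.
\end{equation*}
Note that $1/(Bp) \leq g_p \leq 1/p$. The Euler factor of $Z_x(\e)$ at $p$ is
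\begin{equation*}
z_p := 1 + g_p + g_pS_0(p),
\end{equation*}
and for $a \geq 2$ we have
\begin{equation}\label{LAW}
\mb{P}(\ba_p = 0) = \frac{1}{z_p}, \qquad \mb{P}(\ba_p = 1) = \frac{g_p}{z_p}, \qquad \mb{P}(\ba_p = a) = \frac{g_p}{z_p}B^{-\kappa\ell(a)}p^{-s_a}.
\end{equation}
We factor $\bM = \bu\bv$, where $\bu$ is composed of the primes $p \leq y$ and $\bv$ of the primes $p > y$. These two factors are independent.

In the next two lemmas we assume that $\e \asymp (\log_3 x)/\log_2 x$, and we write
\begin{equation}\label{LAMBDA}
\Lambda := \log(1/\e) = \log_3 x - \log_4 x + O(1).
\end{equation}

\begin{lem}\label{SUMS}
Fix an integer $r \geq 1$. \\
a) For every prime $p$ we have $S_0(p) \ll \Lambda$ and $S_r(p) \ll 1$. Moreover,
\begin{equation*}
\sum_{p > y}g_p\left(S_0(p) + S_r(p)\right) \ll \frac{1}{\log x}.
\end{equation*}
b) We have
\begin{equation*}
\sum_p g_pS_0(p) = \frac{c^2}{2}\Lambda^2 + O(\Lambda), \qquad \sum_p g_pS_r(p) = c^2(r-1)!\,\Lambda + O(1).
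\end{equation*}
\end{lem}
\begin{proof}
a) Put $\eta := \e\log p$. As $a \leq 3\cdot 2^{(a-1)/2}$, we have $B^{-\kappa\ell(a)} \leq a^{\e-1} \leq 3a^{-1}p^{s_a/2}$. Hence for each fixed $i \geq 0$,
\begin{equation*}
S_i(p) \ll \sum_{k \geq 1}\frac{(k\eta)^i}{k}e^{-k\eta/2}.
\end{equation*}
This is $O(\log(2+1/\eta)) = O(\Lambda)$ if $i = 0$, and $O(1)$ if $i \geq 1$. When $\eta \geq 1$ it is $O(e^{-\eta/4})$ in both cases. Since $\e\log y \asymp \log_2 x\log_3 x$, the sum over $p > y$ is
\begin{equation*}
\ll \sum_{n > y}n^{-1-\e/4} \ll \e^{-1}y^{-\e/4} \ll \frac{1}{\log x}.
\end{equation*}
b) For $s > 0$ let
\begin{equation*}
P_i(s) := \sum_p\frac{e^{-\theta(p)}}{p}(s\log p)^ip^{-s}.
\end{equation*}
Lemma \ref{PRIMES} and partial summation show that for $0 < s \leq 1$,
\begin{equation}\label{PEST}
P_0(s) = c\log(1/s) + O(1), \qquad P_r(s) = c\,(r-1)! + O(s).
\end{equation}
For $s \geq 1/2$ we have $P_i(s) \ll \sum_p p^{-1-9s/10} \ll e^{-s/2}$. Now
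\begin{equation*}
\sum_p g_pS_i(p) = (1+O(\e))\sum_{a \geq 2}B^{-\kappa\ell(a)}P_i(s_a).
\end{equation*}
If $a > 1/\e$ then $B^{-\kappa\ell(a)} \leq \e^{\kappa} \ll \e$, so these $a$ contribute $\ll \e\sum_a e^{-s_a/2} \ll 1$. If $a \leq 1/\e$ then $B^{-\kappa\ell(a)} = (1+O(\e\Lambda))B^{-\ell(a)}$, and $B^{-\ell(a)} \leq 1/a$. The integers $a$ with a given number of digits contribute $1 - 1/B = c\beta$ to $\sum_a B^{-\ell(a)}$, so
\begin{equation*}
\sum_{a \leq A}B^{-\ell(a)} = c\log A + O(1) \qquad (A \geq 1).
\end{equation*}
Both estimates now follow on inserting \eqref{PEST} and summing by parts.
\end{proof}

We record three consequences. First, $z_p = 1 + O(\Lambda/p)$, and therefore
\begin{equation}\label{NORMAL}
\sum_{p \leq x}\frac{\min\{1,z_p-1\}}{p} \ll \log\Lambda.
\end{equation}
Second, let $R_p := \max\{\ba_p-1,0\}\log p$, so that $\rho(\bM) = \sum_{p \leq x}R_p$. By \eqref{LAW} we have $\mb{E}R_p^r = \e^{-r}g_pS_r(p)/z_p$. Lemma \ref{SUMS} and \eqref{NORMAL} then give, for fixed $r \geq 1$,
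\begin{equation}\label{RMOM}
\sum_{p \leq y}\mb{E}R_p^r = \frac{c^2(r-1)!\,\Lambda + O(\log\Lambda)}{\e^r}, \qquad \mb{E}R_p \ll \frac{1}{\e p}, \qquad \mb{E}\rho(\bv) = o(1).
\end{equation}
Third, $\e\log_2 x \ll \Lambda$ and $\sum_{p \leq y}1/p \ll \Lambda$. So \eqref{MERT2} yields, for fixed $r \geq 0$,
\begin{equation}\label{GSUM}
\sum_{y < p \leq x}g_p\theta(p)^r = c_r\log_2 x + O(\Lambda),
\end{equation}
and the same estimate holds for the sum over all $p \leq x$.

\begin{lem}\label{MOMENTS}
Put $V := \omega(\bu) + U(\bM)$. Then: \\
a) $\log Z_x(\e) = c\log_2 x + \frac{1}{2}c^2\Lambda^2 + O(\Lambda\log\Lambda)$; \\
b) $\mb{E}V^r \ll \Lambda^{3r}$ for each fixed integer $r \geq 1$; \\
c) $\mb{E}h(\bM) = c_1\log_2 x - (c^2+o(1))\Lambda/\e$.
\end{lem}
\begin{proof}
a) We have
\begin{equation*}
\log z_p = g_p + g_pS_0(p) + O\left(\frac{\Lambda}{p}\min\{1,z_p-1\}\right).
\end{equation*}
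Sum over $p \leq x$, using \eqref{GSUM}, Lemma \ref{SUMS} and \eqref{NORMAL}.

b) Write $V = \sum_{p \leq x}V_p$, where $V_p \geq 0$ is the contribution of the prime $p$. For $a \geq 2$ we have $\ell(a) \ll \log a \leq \Lambda + a\e \ll \Lambda + s_a\log p$. Thus for each fixed $i \geq 1$,
\begin{equation*}
\sum_{p \leq x}\mb{E}V_p^i \ll \sum_{p \leq y}g_p + \sum_p g_p\left(\Lambda^iS_0(p) + S_i(p)\right) \ll \Lambda^{i+2} \leq \Lambda^{3i}.
\end{equation*}
The claim follows on expanding $V^r$, grouping equal primes and using independence.

c) The map $u \mapsto u/(1+u)$ is $1$-Lipschitz on $[0,\infty)$, so
\begin{equation*}
|\mb{P}(\ba_p \geq 1) - g_p| \leq g_pS_0(p) + g_p^2.
\end{equation*}
By \eqref{GSUM} and Lemma \ref{SUMS}, it follows that $\mb{E}H(\bM) = c_1\log_2 x + O(\Lambda^2)$. By b) we have $\mb{E}U(\bM) \ll \Lambda^3$, and by \eqref{RMOM} we have $\mb{E}\rho(\bM) = (c^2+o(1))\Lambda/\e$. Now apply \eqref{HDEC}.
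\end{proof}

\begin{cor}\label{SADDLE}
For large $x$ the infimum in \eqref{ZDEF} is attained at a unique point $\e$. At this point,
\begin{equation*}
\mb{E}h(\bM) = 0, \qquad \e = \left(\frac{c^2}{c_1} + o(1)\right)\frac{\log_3 x}{\log_2 x}.
\end{equation*}
\end{cor}
\begin{proof}
The first two derivatives of $\log Z_x(\e)$ are the mean and the variance of $h(\bM)$. In particular, $\log Z_x$ is strictly convex. Fix $\lambda > 0$. By Lemma \ref{MOMENTS} c), the derivative at $\e = \lambda(\log_3 x)/\log_2 x$ is
\begin{equation*}
\left(c_1 - \frac{c^2}{\lambda} + o(1)\right)\log_2 x.
\end{equation*}
For large $x$ this is negative if $\lambda < c^2/c_1$ and positive if $\lambda > c^2/c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COUNT} b)]
Apply Lemma \ref{MOMENTS} a) at the point given by Corollary \ref{SADDLE}, and insert \eqref{LAMBDA}.
\end{proof}

From now on, $\e$ denotes the point in Corollary \ref{SADDLE}. We put
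\begin{equation}\label{SIGMA}
\sg := \frac{c\sqrt{\Lambda}}{\e} = (1+o(1))\frac{c_1\log_2 x}{c\sqrt{\log_3 x}}.
\end{equation}

\section{A Local Limit Theorem for the Small Primes}
Here we estimate the probability that $h(\bu)$ lies in an interval of bounded length. This requires a bound for its characteristic function $\phi(\tau) := \mb{E}e^{i\tau h(\bu)}$.

\begin{lem}\label{DECAY}
There is a constant $b > 0$, depending only on $B$, with the following property. For each fixed $T \geq 1$ and all sufficiently large $x$,
\begin{equation*}
|\phi(\tau)| \leq \begin{cases} (1+\tau^2/\e^2)^{-b\Lambda} &\text{ if $|\tau| \leq \e^{1/2}$,} \\ e^{-b\Lambda^2} &\text{ if $\e^{1/2} < |\tau| \leq T$.}\end{cases}
\end{equation*}
\end{lem}
\begin{proof}
We may assume that $\tau \neq 0$. Let $\Lambda < p \leq y$ and put $A_p := 1/(\e\log p)$. Then $z_p \ll 1$, so \eqref{LAW} gives $\mb{P}(\ba_p = 0) \gg 1$, and $\mb{P}(\ba_p = a) \gg 1/(ap)$ for $2 \leq a \leq A_p$. We have
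\begin{equation*}
\left|\mb{E}e^{i\tau h(p^{\ba_p})}\right|^2 = 1 - \sum_{a,a' \geq 0}\mb{P}(\ba_p = a)\mb{P}(\ba_p = a')\left(1 - \cos\left(\tau h(p^a) - \tau h(p^{a'})\right)\right).
\end{equation*}
We keep only the terms with $a' = 0$ and $2 \leq a \leq A_p$. By independence, there is a constant $b' > 0$ such that
\begin{equation}\label{CHARBD}
|\phi(\tau)| \leq \exp\Big(-b'\sum_{\Lambda < p \leq y}\frac{\Sigma_p}{p}\Big), \qquad \Sigma_p := \sum_{2 \leq a \leq A_p}\frac{1-\cos(\tau h(p^a))}{a}.
\end{equation}

Put $\delta_p := \|\tau(\log p)/2\pi\|$, and suppose that $\delta_p > 0$. On a block $B^{k-1} \leq a < B^k$ with $k \geq 2$, the numbers $h(p^a)$ form an arithmetic progression with difference $-\log p$. The sum of $\cos(\tau h(p^a))$ over the block is therefore at most $1/(2\delta_p)$. The block has at least $B^k/2$ terms, so it contributes at least $1/4$ to $\Sigma_p$ whenever $2/\delta_p \leq B^k \leq A_p$. Counting these $k$, we find that
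\begin{equation}\label{BLOCKS}
4\Sigma_p \geq \beta^{-1}\log(A_p\delta_p) - 3.
\end{equation}
All of the primes used below lie in $(\Lambda,y]$, because $1/\e \leq \log y$.

Suppose first that $|\tau| \leq \e^{1/2}$. We use the primes $\Lambda < p \leq \exp(\e^{-1/4})$, whose reciprocals have sum $(1/4+o(1))\Lambda$. For them $A_p\delta_p = |\tau|/(2\pi\e)$. To supplement \eqref{BLOCKS} when this is small, let
\begin{equation*}
A := \min\{1/\e,1/|\tau|\} \geq \e^{-1/2},
\end{equation*}
and consider the $a$ with $A/2 \leq a\log p \leq A$. They lie in $[2,A_p]$, their reciprocals have sum $\gg 1$, and they satisfy $L(p^a) \ll \e^{-1/4}$. Hence
\begin{equation*}
|\tau|A/3 \leq |\tau h(p^a)| \leq |\tau|A \leq 1,
\end{equation*}
which gives $\Sigma_p \gg \tau^2A^2 = \min\{\tau^2/\e^2,1\}$. Together with \eqref{BLOCKS}, this shows that $\Sigma_p \gg \log(1+\tau^2/\e^2)$. The first bound now follows from \eqref{CHARBD}.

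Suppose next that $\e^{1/2} < |\tau| \leq T$. The real $u$ with $\|\tau u/2\pi\| \geq 1/4$ form intervals of length $\pi/|\tau|$, separated by gaps of the same length. This length lies between $\pi/T$ and $\pi\e^{-1/2}$. For each such interval $J \subseteq [\e^{-2/3},\e^{-3/4}]$, the Prime Number Theorem gives
\begin{equation*}
\sum_{\log p \in J}\frac{1}{p} = (1+o(1))\int_J\frac{du}{u},
\end{equation*}
uniformly in $J$ and $\tau$. The total over all $J$ is $(1/24+o(1))\Lambda$. Each of these primes has $A_p\delta_p \geq \e^{-1/4}/4$, so $\Sigma_p \gg \Lambda$ by \eqref{BLOCKS}. The second bound follows from \eqref{CHARBD}.
\end{proof}

\begin{prop}\label{LOCAL}
Let $Y := h(\bu) - \mb{E}h(\bu)$ and fix $C \geq 1$. Then
\begin{equation}\label{LLT}
\sqrt{2\pi}\,\sg\,\mb{E}\psi(Y+w) = e^{-w^2/2\sg^2}\int_{\mb{R}}\psi(u)du + o(1),
\end{equation}
uniformly over $w \in \mb{R}$ and over functions $\psi$ that have total variation at most $C$ and satisfy $0 \leq \psi(u) \leq Ce^{-|u|/2}$.
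\end{prop}
\begin{proof}
We first show that $Y/\sg$ is asymptotically standard normal. By \eqref{RMOM}, the sum $\rho(\bu) = \sum_{p \leq y}R_p$ of independent variables has variance $(1+o(1))\sg^2$. Also,
\begin{equation*}
\sum_{p \leq y}\mb{E}|R_p - \mb{E}R_p|^3 \ll \Lambda\e^{-3} = o(\sg^3).
\end{equation*}
So Lyapunov's theorem applies to $\rho(\bu)$. By \eqref{HDEC} we have $0 \leq h(\bu) + \rho(\bu) \leq (1+\beta)V$, and $\mb{E}V = o(\sg)$ by Lemma \ref{MOMENTS} b). This proves the assertion.

Now fix a continuous integrable function $f$ whose Fourier transform $\hat{f}(\tau) := \int f(u)e^{-i\tau u}du$ is supported in $[-T,T]$. By Fourier inversion,
\begin{equation*}
\sg\,\mb{E}f(Y+w) = \frac{1}{2\pi}\int_{\mb{R}}\hat{f}(\xi/\sg)\,\mb{E}\left[e^{i\xi Y/\sg}\right]e^{i\xi w/\sg}d\xi.
\end{equation*}
We apply Lemma \ref{DECAY}. The range $|\xi| > \sg\e^{1/2}$ contributes $O(\sg e^{-b\Lambda^2}) = o(1)$, even after taking absolute values. In the remaining range, Bernoulli's inequality gives
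\begin{equation*}
\left|\mb{E}e^{i\xi Y/\sg}\right| \leq \left(1 + \frac{\xi^2}{c^2\Lambda}\right)^{-b\Lambda} \leq \left(1 + \frac{b\xi^2}{c^2}\right)^{-1}.
\end{equation*}
By dominated convergence, $\hat{f}(\xi/\sg)\mb{E}e^{i\xi Y/\sg}$ tends to $\hat{f}(0)e^{-\xi^2/2}$ in $L^1(\mb{R})$. Hence \eqref{LLT} holds for $f$, uniformly in $w$.

The indicator of a bounded interval lies between two such functions whose integrals differ by $O(1/T)$, namely Selberg's majorant and minorant (see \cite{Vaa}). As $T$ is arbitrary, \eqref{LLT} holds for the indicator of any fixed bounded interval. In particular, $Y$ lies in any given interval of length $1$ with probability $O(1/\sg)$.

Finally, let $\psi$ be as in the statement, and fix a large integer $N$. The part of $\psi$ outside $[-N,N)$ contributes $O(e^{-N/2})$ to each side of \eqref{LLT}. Split $[-N,N)$ into intervals of length $1/N$, and replace $\psi$ on each of them by its infimum or by its supremum. This gives a lower and an upper step function, whose integrals differ by at most $C/N$. Both satisfy \eqref{LLT} uniformly in $\psi$ and $w$. We conclude by letting $x \ra \infty$ and then $N \ra \infty$.
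\end{proof}

\section{The Large Primes and the Proofs of the Main Theorems}
Let $W$ have the generalized Dickman law with parameter $c$, so that
\begin{equation*}
\mb{E}e^{i\xi W} = \exp\left(c\int_0^1\left(e^{i\xi u}-1\right)\frac{du}{u}\right).
\end{equation*}
This law has a density on $(0,\infty)$, equal to $e^{-\gamma c}u^{c-1}/\Gamma(c)$ for $0 < u \leq 1$ (see Chapter 4 of \cite{ABT}). Thus
\begin{equation}\label{DICKMAN}
\mb{P}(W \leq 1) = \frac{e^{-\gamma c}}{\Gamma(c+1)}.
\end{equation}
Let $(G_1,G_2)$ be independent of $W$ and have the Gaussian law in Theorem \ref{EKTHM}. Its characteristic function is $e^{-Q(\xi_1,\xi_2)/2}$, where
\begin{equation*}
Q(\xi_1,\xi_2) := c_0\xi_1^2 + 2c_1\xi_1\xi_2 + c_2\xi_2^2.
\end{equation*}

\begin{lem}\label{ROUGH}
Put
\begin{equation*}
X_1 := \frac{\omega(\bv) - c_0\fL^2}{\fL}, \qquad X_2 := \frac{H(\bv) - c_1\fL^2}{\fL}, \qquad X_3 := \frac{\log\bv}{\log x}.
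\end{equation*}
a) The vector $(X_1,X_2,X_3)$ converges in law to $(G_1,G_2,W)$. \\
b) We have $\mb{E}|h(\bv) - \mb{E}h(\bv)| = o(\sg)$.
\end{lem}
\begin{proof}
a) All sums in this proof run over $y < p \leq x$. Let $N_p$ be independent Poisson variables with means $g_p$. By \eqref{LAW}, the total variation distance between the laws of $\ba_p$ and $N_p$ is $O(g_p^2 + g_pS_0(p))$. These quantities have sum $o(1)$, by Lemma \ref{SUMS} a). So there is a coupling under which, with probability $1-o(1)$, we have $\ba_p = N_p \leq 1$ for all of these $p$.

Fix $\xi_1,\xi_2,\xi_3 \in \mb{R}$, and set
\begin{equation*}
\lambda_p := \frac{\xi_1 + \xi_2\theta(p)}{\fL}, \qquad \mu_p := \frac{\xi_3\log p}{\log x}.
\end{equation*}
The coupling shows that
\begin{equation*}
\mb{E}e^{i(\xi_1X_1 + \xi_2X_2 + \xi_3X_3)} = \exp\Big(-i\fL(c_0\xi_1 + c_1\xi_2) + \sum_p g_p\left(e^{i\lambda_p}e^{i\mu_p} - 1\right)\Big) + o(1).
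\end{equation*}
We have $e^{i\lambda_p}e^{i\mu_p} - 1 = (e^{i\lambda_p}-1) + (e^{i\mu_p}-1) + O(|\lambda_p\mu_p|)$, and $\sum_p g_p|\lambda_p\mu_p| \ll 1/\fL$. By Taylor's theorem and \eqref{GSUM},
\begin{equation*}
\sum_p g_p\left(e^{i\lambda_p}-1\right) = i\fL(c_0\xi_1 + c_1\xi_2) - \frac{1}{2}Q(\xi_1,\xi_2) + O\left(\frac{\Lambda}{\fL}\right).
\end{equation*}
By \eqref{MERT1} and partial summation,
\begin{equation*}
\sum_p g_p\left(e^{i\mu_p}-1\right) = c\int_0^1\left(e^{i\xi_3u}-1\right)\frac{du}{u} + o(1).
\end{equation*}
L\'{e}vy's continuity theorem now gives a).

b) The variance of $H(\bv)$ is at most $\beta^2\sum_p\mb{P}(\ba_p \geq 1) \ll \fL^2$. By Lemma \ref{MOMENTS} b) and \eqref{RMOM}, we have $\mb{E}U(\bv) + \mb{E}\rho(\bv) \ll \Lambda^3$. Thus \eqref{HDEC} gives $\mb{E}|h(\bv) - \mb{E}h(\bv)| \ll \fL$, which is $o(\sg)$ by \eqref{SIGMA}.
\end{proof}

The remaining assertions of both theorems are contained in the following estimate.

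\begin{prop}\label{MAIN}
Fix $j \in \mb{Z}$ and $\xi_1,\xi_2 \in \mb{R}$, and let $t$ be as in Theorem \ref{COUNT}. Then
\begin{equation*}
\sum_{n \in \mc{E}_j(x)}e^{i(\xi_1\tilde{\omega}(n) + \xi_2\tilde{\rho}(n))} = \frac{x\mc{Z}(x)}{\sqrt{2\pi}\,\sg\log x}\left(\frac{\beta e^{-\gamma c}}{\Gamma(c+1)}B^j\Phi(t)e^{-Q(\xi_1,\xi_2)/2} + o(1)\right).
\end{equation*}
\end{prop}
\begin{proof}
Let $F(n)$ be the summand on the left, and put $\psi(u) := e^{\kappa u}\Psi_x(u - \beta j)$. By Lemma \ref{REDUCE} and \eqref{MODEL},
\begin{equation}\label{TILT}
\frac{\log x}{x}\sum_{n \in \mc{E}_j(x)}F(n) = e^{i\xi_1/\fL}\,\mc{Z}(x)\,\mb{E}\left[1_{\bM \leq x}F(\bM)\psi(h(\bM))\right] + O(1).
\end{equation}
The error term is acceptable, since $\mc{Z}(x)/\sg \ra \infty$ by \eqref{ZSIZE} and \eqref{SIGMA}.

Recall that $\Psi_x$ is monotone, takes values in $[0,1]$ and vanishes on $[\beta,\infty)$. Hence $\psi$ satisfies the hypotheses of Proposition \ref{LOCAL}, with $C$ depending only on $B$ and $j$. As $\kappa \ra 1$, \eqref{PSIINT} gives
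\begin{equation*}
\int_{\mb{R}}\psi(u)du = \beta B^j\Phi(t) + o(1).
\end{equation*}
Since $\mb{E}h(\bM) = 0$, we have $h(\bM) = Y + w$, where $w := h(\bv) - \mb{E}h(\bv)$. Here $Y$ is independent of $\bv$, and $w/\sg \ra 0$ in probability by Lemma \ref{ROUGH} b). We condition on $\bv$ and apply Proposition \ref{LOCAL}. Uniformly over functions $G$ with $|G| \leq 1$, this gives
\begin{equation}\label{DECOUPLE}
\sqrt{2\pi}\,\sg\,\mb{E}\left[G(\bv)\psi(h(\bM))\right] = \beta B^j\Phi(t)\,\mb{E}G(\bv) + o(1).
\end{equation}

It remains to replace $1_{\bM \leq x}F(\bM)$ in \eqref{TILT} by a function of $\bv$. By Lemma \ref{MOMENTS} b) with $r = 8$,
\begin{equation*}
\mb{P}(V > \fL^{1/2}) \ll \Lambda^{24}\fL^{-4} = o(1/\sg).
\end{equation*}
Next, $\log\bu \leq \rho(\bu) + V\log y$, and the right side has mean $O((\log_2 x)^3)$. So $\mb{P}(\log\bu > \sqrt{\log x}) = o(1/\sg)$. Lastly, $\psi$ is bounded, and $\psi(u) = o(1/\sg)$ for $|u| > \fL^{1/2}$. At the cost of $o(1/\sg)$ in the expectation, we may therefore insert or remove the conditions
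\begin{equation}\label{GOOD}
V \leq \fL^{1/2}, \qquad \log\bu \leq \sqrt{\log x}, \qquad |h(\bM)| \leq \fL^{1/2}.
\end{equation}
When they hold, \eqref{HDEC} shows that
\begin{equation*}
\omega(\bM) = \omega(\bv) + O(\fL^{1/2}), \qquad \rho(\bM) = H(\bv) + O(\fL^{1/2}).
\end{equation*}
Thus $F(\bM) = e^{i(\xi_1X_1 + \xi_2X_2)} + O(\fL^{-1/2})$. This error contributes $o(1/\sg)$, by \eqref{DECOUPLE} with $G = 1$.

Under \eqref{GOOD}, the indicators $1_{\bM \leq x}$ and $1_{X_3 \leq 1}$ can differ only if
\begin{equation*}
1 - (\log x)^{-1/2} \leq X_3 \leq 1.
\end{equation*}
This event depends only on $\bv$. It has probability $o(1)$ by Lemma \ref{ROUGH} a), because $W$ has no atoms. By \eqref{DECOUPLE}, it too contributes $o(1/\sg)$.

Up to $o(1/\sg)$, the expectation in \eqref{TILT} is therefore the one in \eqref{DECOUPLE} with
\begin{equation*}
G(\bv) := 1_{X_3 \leq 1}\,e^{i(\xi_1X_1 + \xi_2X_2)}.
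\end{equation*}
Lemma \ref{ROUGH} a) gives $\mb{E}G(\bv) \ra \mb{P}(W \leq 1)e^{-Q(\xi_1,\xi_2)/2}$, and the proposition follows from \eqref{DICKMAN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{COUNT} a)]
Take $\xi_1 = \xi_2 = 0$ in Proposition \ref{MAIN}. Insert \eqref{SIGMA}, and use $\Gamma(c+1) = c\Gamma(c)$ and $\Phi(t) \asymp 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EKTHM}]
Divide the estimate in Proposition \ref{MAIN} by its case $\xi_1 = \xi_2 = 0$. This shows that the characteristic function of $(\tilde{\omega}(n),\tilde{\rho}(n))$ tends pointwise to $e^{-Q(\xi_1,\xi_2)/2}$. L\'{e}vy's continuity theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CLASSES}]
The three counting functions are $E_0$, $E_0 - E_{-1}$ and $E_{-1}$, so a) follows from Theorem \ref{COUNT}.

For b), let $x := B^{k-1}$ and $x \leq x' \leq Bx$. With $\e$ the minimizing point for $x$, we have
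\begin{equation*}
\mc{Z}(x) \leq \mc{Z}(x') \leq Z_{x'}(\e) = \mc{Z}(x)\prod_{x < p \leq x'}\left(1 + O\left(\frac{\Lambda}{p}\right)\right) = (1+o(1))\mc{Z}(x).
\end{equation*}
So \eqref{ASYMP} gives, uniformly for $0 \leq t \leq 1$,
\begin{equation*}
E_j(B^{k-1+t}) = B^jM_k\left(t + \frac{1}{B-1} + o(1)\right),
\end{equation*}
where $M_k \ra \infty$ is independent of $j$ and $t$. In each of the three classes, the proportion of $k$-digit members that are at most $B^{k-1+t}$ thus tends to $t$. Taking $t = \beta^{-1}\log d$ and $t = \beta^{-1}\log(d+1)$ proves b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'{e}. \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}. European Mathematical Society, Z\"{u}rich, 2003.
\bibitem{DL1} J.-M. De Koninck and F. Luca. On strings of consecutive economical numbers of arbitrary length. \emph{Integers}, 5(2):A5, 2005.
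\bibitem{DL2} J.-M. De Koninck and F. Luca. Counting the number of economical numbers. \emph{Publ. Math. Debrecen}, 68:97--113, 2006.
\bibitem{EK} P. Erd\H{o}s and M. Kac. The Gaussian law of errors in the theory of additive number theoretic functions. \emph{Amer. J. Math.}, 62:738--742, 1940.
\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol. II}. Second edition, Wiley, New York, 1971.
\bibitem{HT} A. Hildebrand and G. Tenenbaum. On integers free of large prime factors. \emph{Trans. Amer. Math. Soc.}, 296:265--290, 1986.
\bibitem{Kub} J. Kubilius. \emph{Probabilistic Methods in the Theory of Numbers}. American Mathematical Society, Providence, 1964.
\bibitem{Pin} R. G. E. Pinch. Economical numbers. arXiv:math/9802046, 1998.
\bibitem{San} B. Recam\'{a}n Santos. Problem 2204: Equidigital representation. \emph{J. Recreational Math.}, 27:58--59, 1995.
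\bibitem{Sto} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.}, 36:546--551, 1965.
\bibitem{Vaa} J. D. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc. (N.S.)}, 12:183--216, 1985.
\bibitem{Wir} E. Wirsing. Das asymptotische Verhalten von Summen \"{u}ber multiplikative Funktionen. \emph{Math. Ann.}, 143:75--102, 1961.
\end{thebibliography}
\end{document}
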